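\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lin}{Lin}
\newcommand{\X}{\mathrm{X}_{\pi}}
\newcommand{\Y}{\mathrm{X}_{\pi'}}
\newcommand{\I}{\mathrm{I}_\pi}
\newcommand{\Sp}{\mathrm{S}_\pi}
\newcommand{\NM}{\vartriangleleft}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Jin--Wang theorem on lifts in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a lift of an irreducible $2$-Brauer character of a solvable group.
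Jin and Wang proved that if the Navarro vertex of $\chi$ is linear, then so is every
vertex pair of $\chi$, and the twisted vertices of $\chi$ form one conjugacy class.
We obtain both conclusions from a single short induction that does not use normal nuclei.
It works in $\pi$-separable groups with $2\notin\pi$, and it shows that any one linear
vertex pair is enough. We also recover their bound on the number of such lifts, by an
argument that proves Cossey's conjecture for odd primes as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite $p$-solvable group. A character $\chi\in\Irr(G)$ is a
\textbf{lift} of $\varphi\in\IBr_p(G)$ if its restriction $\chi^0$ to the $p$-regular elements
equals $\varphi$. The set $L_\varphi$ of lifts of $\varphi$ is nonempty by the Fong--Swan theorem,
and an upper bound for its size was predicted in \cite{C2007}.

\begin{con}[Cossey]\label{conj}
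If $G$ is $p$-solvable and $\varphi\in\IBr_p(G)$ has vertex $Q$, then $|L_\varphi|\le |Q:Q'|$.
\end{con}

The usual approach is to sort the lifts by their \textbf{vertex pairs} $(Q,\delta)$, where $Q$ is
a $p$-subgroup and $\delta\in\Irr(Q)$; definitions are given in Section 2.
For odd $p$ this rests on the following result of \cite{CL2012}, in which the linearity is due to Navarro.

\begin{lem}[Cossey--Lewis]\label{odd}
For $p$ odd, the vertex pairs of a lift in a $p$-solvable group are linear and form one conjugacy class.
\end{lem}

Both assertions fail for $p=2$. Wang and Jin \cite{WJ} corrected vertex pairs by a sign, obtaining
\textbf{twisted vertices}, and Jin and Wang \cite[Theorem A]{JW} then found a substitute for
Lemma \ref{odd}. Our aim is to give a simpler proof of their theorem, in the following stronger form.

\begin{thmA}
Let $G$ be solvable, and let $\chi\in\Irr(G)$ with $\chi^0\in\IBr_2(G)$. The following are equivalent.

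{\rm (1)} The Navarro vertex of $\chi$ is linear.

{\rm (2)} Some vertex pair of $\chi$ is linear.

{\rm (3)} Every vertex pair of $\chi$ is linear.

{\rm (4)} Every primitive character that induces $\chi$ has odd degree.

{\rm (5)} Some character of odd degree induces $\chi$.\\
When they hold, the twisted vertices of $\chi$ are linear and conjugate in $G$.
They do hold if $\chi$ is an $\mathcal N$-lift for a $2$-chain $\mathcal N$ of $G$.
\end{thmA}

Deleting (2) and (5) gives the theorem of Jin and Wang. Their proof of linearity first reduces to
inducing characters with primitive factors, and then runs an induction along the normal nucleus or
the chain $\mathcal N$. Conjugacy comes from a second such induction in \cite{WJ}.
Both depend on the replacement lemma \cite[Lemma 3.1]{WJ}, which has a double induction of its own.

We instead compare two arbitrary inducing characters with each other. We enlarge both subgroups
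by one chief factor at a time, and stop at the \emph{first} normal subgroup on which $\chi$ is not
homogeneous; there Clifford's theorem moves both into the same proper subgroup. Stopping this early
means that each enlargement takes place above a $G$-invariant linear character, so a direct product
decomposition does the work of the replacement lemma. Since the second character is not assumed to
have odd degree, linearity is a consequence of conjugacy and needs no separate proof.
The one deep tool is Isaacs' theorem on induction of $\pi$-special characters (Lemma \ref{isaacs}).
It does not concern lifts or vertices, and the earlier proof uses it too.

The same two steps give the counting theorem \cite[Theorem B]{JW}.
Write $\tilde L_\varphi$ for the set of lifts of $\varphi$ satisfying the conditions of Theorem A,
$L_\varphi(Q,\delta)$ for the set of lifts of $\varphi$ with twisted vertex $(Q,\delta)$,
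and $N_G(Q,\delta)$ for the stabilizer of $\delta$ in $N_G(Q)$.

\begin{thmA}
If $G$ is solvable and $\varphi\in\IBr_2(G)$ has vertex $Q$, then
$$|L_\varphi(Q,\delta)|\le |N_G(Q):N_G(Q,\delta)|$$
for each $\delta\in\Lin(Q)$. Consequently $|\tilde L_\varphi|\le|Q:Q'|$.
\end{thmA}

The count needs an inequality that Lewis \cite{L2010} proved for solvable groups when $p=2$ or $|G|$ is odd.
He pointed out that its validity for odd $p$ would settle Conjecture \ref{conj} for those primes;
see also \cite{CL2010} and \cite[Theorem B]{ZCJW}. We derive the inequality for all $p$ from the Green
correspondence (Lemma \ref{green}), and so obtain the following.

\begin{corA}
Conjecture \ref{conj} is true for every odd prime $p$.
\end{corA}

Several ideas below are borrowed. Multiplying an inducing subgroup by a normal subgroup and then taking a
Clifford correspondent is the method of Cossey \cite{C2008} and Cossey and Lewis \cite{CL2012}, adapted
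to $p=2$ in \cite{WJ,JW}. Our treatment of signs is a reformulation of Isaacs' $\pi$-induction \cite{I1986}.
In Theorem \ref{A}, the step from odd degree to linearity is taken from \cite[Lemma 3.1]{JW}, and the
argument for chains is a variant of \cite[Lemma 2.3 and Corollary 2.4]{WJ}.
The orbit count in Section 4 follows \cite{CL2010,ZCJW}. No result of \cite{JW}, \cite{WJ} or
\cite{ZCJW} is assumed.

As in \cite{JW}, Theorem A is proved for $\pi$-partial characters with $2\notin\pi$.
Section 4 treats Brauer characters only, and is not needed for Theorem A.
All groups are finite, and our notation is that of \cite{I2018}.

\section{Preliminaries}

In Sections 2 and 3, $G$ is a $\pi$-separable group. If $N\NM G$ and $\theta\in\Irr(N)$ lies under
$\chi\in\Irr(G)$, then $G_\theta$ is the inertia group and $\chi_\theta\in\Irr(G_\theta)$ is the
Clifford correspondent.

\medskip
\noindent\textbf{2.1 \ $\pi$-Partial characters}

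The restriction $\chi^0$ of a character $\chi$ to the $\pi$-elements of $G$ is a
\textbf{$\pi$-partial character}. Those that are not sums of two others form the linearly independent
set $\I(G)$, which is $\IBr_p(G)$ when $\pi=p'$. We call $\chi$ a \textbf{lift} if $\chi^0\in\I(G)$.
Since $(\psi^G)^0=(\psi^0)^G$, a character that induces a lift is a lift.
Similarly, if a product of two characters is a lift, then so is each factor.

A \textbf{$\pi$-chain} $\mathcal N$ is a series $1=N_0\le\dots\le N_k=G$ of normal subgroups of $G$ whose
factors are $\pi$-groups or $\pi'$-groups. (So a $2$-chain is the same as a $2'$-chain.)
An \textbf{$\mathcal N$-lift} is a character $\chi\in\Irr(G)$ such that the irreducible constituents of
each $\chi_{N_i}$ are lifts.

\begin{lem}[{\cite[Corollary 5.7, Lemmas 5.21 and 5.4]{I2018}}]\label{partial}
Let $\varphi\in\I(G)$ and $M\NM G$.

{\rm (a)} If $G/M$ is a $\pi'$-group and $\varphi_M$ is a multiple of $\mu\in\I(M)$, then $\varphi_M=\mu$.

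{\rm (b)} If the irreducible constituents of $\varphi_M$ have $\pi$-degree and $\varphi$ is induced from
a subgroup $U$, then $|MU:U|$ is a $\pi$-number.

{\rm (c)} If $2\notin\pi$ and $\varphi$ is rational valued of odd degree, then $\varphi$ is principal.
\end{lem}

\medskip
\noindent\textbf{2.2 \ $\pi$-Factored characters}

A character $\chi\in\Irr(G)$ is \textbf{$\pi$-special} if it has $\pi$-degree and its irreducible
constituents on all subnormal subgroups have determinants of $\pi$-order. These characters form the set $\X(G)$.
The property passes to irreducible constituents on normal subgroups, and is unaffected by factoring out a
normal subgroup contained in the kernel. A product $\psi=\psi_\pi\psi_{\pi'}$ with $\psi_\pi\in\X(G)$ and
$\psi_{\pi'}\in\Y(G)$ is called \textbf{$\pi$-factored}.

\begin{lem}\label{special}
{\rm (a)} A $\pi$-factored character is irreducible and determines its two factors.

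{\rm (b)} If $H\le G$ has $\pi'$-index, then restriction maps $\X(G)$ injectively into $\X(H)$.

{\rm (c)} The map $\chi\mapsto\chi^0$ is a bijection from $\X(G)$ onto the members of $\I(G)$ of $\pi$-degree.

{\rm (d)} The values of a $\pi$-special character lie in the field generated by the roots of unity of $\pi$-order.

{\rm (e)} Quasi-primitive characters, and in particular primitive ones, are $\pi$-factored.
\end{lem}

These are, in order, Theorems 2.2, 2.10 and 3.14, Corollary 2.14, and Lemma 4.2 (applied along a chief series)
of \cite{I2018}. We also use them with $\pi$ and $\pi'$ interchanged.

\medskip
\noindent\textbf{2.3 \ Vertex pairs}

Suppose that $\chi\in\Irr(G)$ is induced from a $\pi$-factored character $\psi$ of a subgroup $U$, and let
$Q$ be a Hall $\pi'$-subgroup of $U$. Then $(Q,(\psi_{\pi'})_Q)$ is a \textbf{vertex pair} of $\chi$.
When $2\notin\pi$, put
$$\eps_U=\det\bigl((1_Q)^U\bigr).$$
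This is a linear character of $U$ with values $\pm1$. It does not depend on $Q$, so it is invariant under
all automorphisms of $U$. The pair $(Q,(\eps_U\psi_{\pi'})_Q)$ is a \textbf{twisted vertex} of $\chi$
\cite[Definition 2.1]{WJ}. Either pair is \textbf{linear} if $\psi_{\pi'}(1)=1$, that is, if $\psi$ has $\pi$-degree.

The \textbf{Navarro vertex} arises when $(U,\psi)$ is the normal nucleus of $\chi$, a particular choice
defined up to conjugacy in \cite{N2002}. We need to know only that it is a vertex pair.

\medskip
\noindent\textbf{2.4 \ Induction of $\pi$-special characters}

For $2\notin\pi$ and $H\le G$, Isaacs' standard sign character $\delta_{(G,H)}$ is a linear character of $H$
with values $\pm1$. It satisfies $\delta_{(G,K)}=(\delta_{(G,H)})_K\,\delta_{(H,K)}$ for $K\le H$, and
$\delta_{(G,Q)}=(\eps_G)_Q$ for a Hall $\pi'$-subgroup $Q$ of $G$ \cite[Theorem 2.5 and Lemma 2.10]{I1986}.

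\begin{lem}[{Isaacs \cite{I1986}; see \cite[Theorems 2.29 and 7.25]{I2018}}]\label{isaacs}
Let $H\le G$ have $\pi$-index, and let $\psi\in\Irr(H)$ with $\psi^G$ irreducible.

{\rm (a)} If $2\in\pi$ and $\psi^G$ is $\pi$-special, then $\psi$ is $\pi$-special.

{\rm (b)} If $2\notin\pi$, then $\psi^G$ is $\pi$-special if and only if $\delta_{(G,H)}\psi$ is $\pi$-special.
\end{lem}

We dispose of the signs once and for all by setting, for $2\notin\pi$,
$$\Sp(G)=\{\eps_G\gamma \mid \gamma\in\X(G)\}.$$

\begin{lem}\label{S}
Suppose that $2\notin\pi$, and let $H\le G$.

{\rm (a)} The $\pi$-factored characters of $G$ are the products $\psi=\alpha\beta$ with $\alpha\in\Sp(G)$ and
$\beta\in\Y(G)$. Here necessarily $\alpha=\eps_G\psi_\pi$ and $\beta=\eps_G\psi_{\pi'}$.

{\rm (b)} The map $\alpha\mapsto\alpha^0$ is an injection from $\Sp(G)$ into $\I(G)$.

{\rm (c)} Let $\alpha\in\Sp(G)$. If $H\NM G$, then the irreducible constituents of $\alpha_H$ lie in $\Sp(H)$.
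If $H$ has $\pi'$-index, then $\alpha_H\in\Sp(H)$.

{\rm (d)} If $H$ has $\pi$-index and $\alpha\in\Irr(H)$ induces irreducibly to $G$, then
$\alpha^G\in\Sp(G)$ if and only if $\alpha\in\Sp(H)$.
\end{lem}

\begin{proof}
As $\eps_G$ is linear of $\pi'$-order, (a) and (b) restate Lemma \ref{special}(a),(c).

Let $Q$ be a Hall $\pi'$-subgroup of $G$. In both cases of (c), every $H\cap Q^g$ is a Hall $\pi'$-subgroup
of $H$. So $((1_Q)^G)_H$ is a multiple of $(1_{H\cap Q})^H$, and it is an odd multiple because $|G:Q|$ is odd.
Thus $(\eps_G)_H=\eps_H$, and (c) follows from the same facts for $\X(G)$.

In (d) we may take $Q\le H$. The sign characters $\delta_{(G,H)}$ and $(\eps_G)_H\eps_H$ agree on $Q$, which has
odd index, so they are equal. Now apply Lemma \ref{isaacs}(b) to $\psi=(\eps_G)_H\alpha$.
\end{proof}

\section{Proof of Theorem A}

Throughout this section, $2\notin\pi$ and $\chi\in\Irr(G)$ is a lift.

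\begin{defn}
A \textbf{triple} for $\chi$ is $(U,\alpha,\beta)$, where $U\le G$, $\alpha\in\Sp(U)$, $\beta\in\Y(U)$ and
$(\alpha\beta)^G=\chi$. It \textbf{affords} the pairs $(Q,\beta_Q)$, where $Q$ is a Hall $\pi'$-subgroup of $U$.
\end{defn}

By Lemma \ref{S}(a), the pairs afforded by triples are exactly the twisted vertices of $\chi$.
Those afforded by one triple are conjugate in $U$. If $N\NM U$, then by Lemma \ref{S}(a),(c) the irreducible
constituents of $(\alpha\beta)_N$ are the products $\sigma\lambda$, where $\sigma\in\Sp(N)$ lies under $\alpha$
and $\lambda\in\Y(N)$ lies under $\beta$. An automorphism of $N$ fixes $\sigma\lambda$ if and only if it fixes
both factors.

Our first lemma enlarges a triple, and the second shrinks it.

\begin{lem}\label{up}
Let $(U,\alpha,\beta)$ be a triple for $\chi$, and let $M/N$ be a chief factor of $G$ with $N\le U$.
Suppose that $\chi_N$ is a multiple of a character $\theta\in\Irr(N)$ of $\pi$-degree.
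Then some triple for $\chi$ with subgroup $MU$ affords all the pairs that $(U,\alpha,\beta)$ affords.
\end{lem}

\begin{proof}
Write $\theta=\sigma\lambda$ as above. Then $\lambda$ is linear and $G$-invariant, and $\beta_N$ is a
multiple of $\lambda$.

Suppose that $M/N$ is a $\pi'$-group. Since $\theta^0=\sigma^0$ is irreducible, Lemma \ref{partial}(a) shows
that the irreducible constituents of $(\chi^0)_M$ have degree $\theta(1)$. By Lemma \ref{partial}(b),
$|MU:U|$ is a $\pi$-number. It divides $|M:N|$, so $MU=U$.

Suppose that $M/N$ is a $\pi$-group, so that $|MU:U|$ is a $\pi$-number. Let $K=\Ker\lambda\NM G$.
Then $N/K$ is a central Hall $\pi'$-subgroup of $M/K$, whence
$$M/K=N/K\times L/K,$$
where $L\NM G$ and $L/K$ is a $\pi$-group. Now $\beta$ is a $\pi'$-special character of $U/K$, so its
kernel contains the normal $\pi$-subgroup $(L\cap U)/K$. As $MU/L=LU/L\cong U/(L\cap U)$, it extends to some
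$\hat\beta\in\Y(MU)$. Then $\alpha^{MU}\hat\beta=(\alpha\beta)^{MU}$ induces $\chi$, so $\alpha^{MU}$ is
irreducible, and it lies in $\Sp(MU)$ by Lemma \ref{S}(d). Take the triple $(MU,\alpha^{MU},\hat\beta)$.
\end{proof}

\begin{lem}\label{down}
Let $(U,\alpha,\beta)$ be a triple for $\chi$, let $M\NM G$ with $M\le U$, and let $\theta\in\Irr(M)$ lie
under $\alpha\beta$. Then $\chi_\theta$ has a triple $(U_\theta,\alpha_1,\beta_1)$ with the following property:
if $\beta$ or $\beta_1$ is linear, then $|U:U_\theta|$ is a $\pi$-number and $\beta_1=\beta_{U_\theta}$,
so the two triples afford a common pair.
\end{lem}

\begin{proof}
Write $\theta=\sigma\lambda$ as above and put $W=U_\lambda$, so that $U_\theta=W_\sigma$.
Let $\rho\in\Irr(W)$ be the Clifford correspondent of $\beta$ over $\lambda$. The index $|U:W|$ divides the
$\pi'$-number $\beta(1)$. Hence $\rho\in\Y(W)$ by Lemma \ref{isaacs}(a) for the set $\pi'$, and
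$\alpha_W\in\Sp(W)$ by Lemma \ref{S}(c).

Let $\alpha_1\in\Irr(U_\theta)$ be the Clifford correspondent of $\alpha_W$ over $\sigma$, and let
$\beta_1=\rho_{U_\theta}$. The index $|W:U_\theta|$ divides the $\pi$-number $\alpha(1)$. Hence
$\alpha_1\in\Sp(U_\theta)$ by Lemma \ref{S}(d), and $\beta_1\in\Y(U_\theta)$ by Lemma \ref{special}(b).
Since $\alpha_1\beta_1$ lies over $\theta$ and
$(\alpha_1\beta_1)^U=(\alpha_W\rho)^U=\alpha\beta$, we have $(\alpha_1\beta_1)^{G_\theta}=\chi_\theta$.

If $\beta$ or $\beta_1$ is linear, then so is $\rho$, and $\beta^0=((1_W)^U)^0$ has a principal constituent.
But $\beta^0$ is irreducible because $\alpha\beta$ is a lift. Thus $W=U$ and $\rho=\beta$.
\end{proof}

\begin{theorem}\label{main}
If the lift $\chi$ has a linear twisted vertex $(Q,\delta)$, then every twisted vertex $(P,\xi)$ of $\chi$
is $G$-conjugate to $(Q,\delta)$.
\end{theorem}

\begin{proof}
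We use induction on $|G|$. Choose triples $(U,\alpha,\beta)$ and $(V,\alpha',\beta')$ affording $(Q,\delta)$
and $(P,\xi)$, and a subgroup $N\NM G$ with $N\le U\cap V$ and $\chi_N$ homogeneous, so that $|N|$ is as large
as possible. (Such choices exist, with $N=1$.) If $N=G$, then $\beta=\beta'$ by Lemma \ref{S}(a), and we are done.

Otherwise let $M/N$ be a chief factor of $G$. The irreducible constituent of $\chi_N$ lies under $\alpha\beta$,
so it has $\pi$-degree. By Lemma \ref{up}, applied to both triples, we may assume that $M\le U\cap V$.
The choice of $N$ then shows that $\chi_M$ is not homogeneous.

Let $\theta\in\Irr(M)$ lie under $\alpha\beta$, so that $G_\theta<G$. After conjugating the second triple and
$(P,\xi)$, we may assume that $\theta$ also lies under $\alpha'\beta'$. Lemma \ref{down} gives triples
$(U_\theta,\alpha_1,\beta_1)$ and $(V_\theta,\alpha_1',\beta_1')$ for the lift $\chi_\theta$.
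As $\beta$ is linear, the first affords a conjugate of $(Q,\delta)$. By induction, so does the second.
In particular $\beta_1'$ is linear, so by Lemma \ref{down} the second also affords a conjugate of $(P,\xi)$.
Hence the two pairs are conjugate.
\end{proof}

Theorem A is the case $\pi=2'$ of the next result, which also contains the $\pi$-version \cite[Theorem 3.3]{JW}.

\begin{theorem}\label{A}
Let $G$ be $\pi$-separable with $2\notin\pi$, and let $\chi\in\Irr(G)$ be a lift.
Conditions {\rm (1)--(5)} of Theorem A are equivalent to each other and to

{\rm (4$'$)} Every quasi-primitive character that induces $\chi$ has odd degree.\\
When they hold, the twisted vertices of $\chi$ are linear and conjugate in $G$.
They do hold if $\chi$ is an $\mathcal N$-lift for a $\pi$-chain $\mathcal N$ of $G$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, (2) implies both (3) and the assertion on twisted vertices.
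Trivially $(3)\Rightarrow(1)\Rightarrow(2)$ and $(4')\Rightarrow(4)\Rightarrow(5)$, while
$(3)\Rightarrow(4')$ by Lemma \ref{special}(e).
Assume (5). Then $\chi$ is induced from a primitive character $\psi$ of odd degree, and $\psi$ is a
$\pi$-factored lift. So $(\psi_{\pi'})^0$ is irreducible of odd degree. Its values are sums of roots of unity of
$\pi$-order, and so they are rational by Lemma \ref{special}(d) for $\pi'$.
By Lemma \ref{partial}(c), $\psi_{\pi'}$ is linear. This proves (2).

Finally, let $\chi$ be an $\mathcal N$-lift, where $\mathcal N=\{N_i\}$. We prove (5) by induction on $|G|$.
Suppose first that each $\chi_{N_i}$ is a multiple of some $\theta_i\in\Irr(N_i)$. The ratio
$\theta_i(1)/\theta_{i-1}(1)$ divides $|N_i:N_{i-1}|$, and by Lemma \ref{partial}(a) it is $1$ when that index
is a $\pi'$-number. So $\chi(1)$ itself is odd.

Otherwise $T=G_\theta<G$ for some $j$ and some $\theta\in\Irr(N_j)$ under $\chi$.
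Let $\zeta\in\Irr(N_i\cap T)$ lie under $\chi_\theta$. Then $\zeta^{N_i}$ is irreducible: trivially if $i\le j$,
and by the Clifford correspondence if $i>j$. It lies under $\chi$, so it is a lift, and hence so is $\zeta$.
Thus $\chi_\theta$ is a lift for the $\pi$-chain $\{N_i\cap T\}$. By induction $\chi_\theta$, and therefore $\chi$,
is induced from a character of odd degree.
\end{proof}

\section{Proofs of Theorem B and Corollary C}

Here modules are taken over an algebraically closed field of characteristic $p$.
We use the Green correspondence in the following form \cite[Sections 9 and 11]{A1986}.
For a $p$-subgroup $Q$ of a group $G$, there is a bijection $E\mapsto Y$ between the isomorphism classes of
indecomposable modules with vertex $Q$ for $G$ and for $N_G(Q)$, such that $Y^G$ is the direct sum of $E$ and of
indecomposable modules whose vertices have order less than $|Q|$.

\begin{lem}\label{green}
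Let $G$ be any finite group, let $Q\le V\le G$ with $Q$ a $p$-group, and let $\varphi\in\IBr_p(G)$.
At most $|N_G(Q):N_V(Q)|$ members of $\IBr_p(V)$ have vertex $Q$ and induce $\varphi$.
If there is one, then $\varphi$ has vertex $Q$.
\end{lem}

\begin{proof}
Put $H=N_G(Q)$ and $K=N_V(Q)$, and let $F$ be a simple module affording $\varphi$.
Let $E$ be a simple module for $V$ with vertex $Q$ and $E^G\cong F$, and let $Y$ be its Green correspondent
for $K$. Then $Y^G$ is the direct sum of $F$ and of modules with vertices of order less than $|Q|$.

Let $S$ be a $Q$-source of $Y$. Each indecomposable summand of $Y^H$ is a summand of $S^H$. As $Q\NM H$, its
restriction to $Q$ is a sum of conjugates of $S$, so it has vertex $Q$. It therefore contributes a summand with
vertex $Q$ to $Y^G$, namely its Green correspondent. It follows that $F$ has vertex $Q$, and that $Y^H$ is
indecomposable and isomorphic to the Green correspondent $Z$ of $F$.

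Thus $Y$ is a direct summand of $Z_K$ of dimension $\dim Z/|H:K|$. Nonisomorphic modules $E$ give nonisomorphic
modules $Y$, so by the Krull--Schmidt theorem there are at most $|H:K|$ of them.
\end{proof}

Now let $\pi=p'$. A simple module of $p'$-dimension has a Sylow $p$-subgroup as a vertex.
So by Lemma \ref{green}, if a lift $\chi$ has a linear twisted vertex $(Q,\delta)$, then $\chi^0$ has vertex $Q$.

\begin{proof}[Proof of Theorem B]
Put $H=N_G(Q)$, $D=N_G(Q,\delta)$ and $\mathcal L=L_\varphi(Q,\delta)$. By the preceding remark, each member of
$\tilde L_\varphi$ has a linear twisted vertex with subgroup $Q$. So the second assertion follows from the first by
summing over the $H$-orbits on $\Lin(Q)$. We prove $|\mathcal L|\le|H:D|$ by induction on $|G|$, assuming
$\mathcal L\ne\varnothing$.

Choose $N\NM G$ maximal such that every $\chi\in\mathcal L$ is homogeneous on $N$ and has a triple
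$(U,\alpha,\beta)$ affording $(Q,\delta)$ with $N\le U$. If $N=G$, then $\varphi$ determines $\alpha$ and
$\delta$ determines $\beta$, so $|\mathcal L|=1$. Otherwise let $M/N$ be a chief factor of $G$.
By Lemma \ref{up}, we may take $M\le U$ in all of these triples. Then $Q\cap M$ is a Sylow $p$-subgroup of $M$,
and $\lambda=\beta_M$ is the unique linear character of $M$ of $p$-power order extending $\delta_{Q\cap M}$.
Hence $\lambda$ is independent of $\chi$ and is fixed by $D$.

Let $\Sigma$ be the set of $\sigma\in\Sp(M)$ such that $\sigma^0$ lies under $\varphi$ and the Clifford
correspondent $\varphi_\sigma$ of $\varphi$ over $\sigma^0$ has vertex $Q$. By Lemma \ref{S}(b) and Clifford's theorem,
$G_{\sigma^0}=G_\sigma$ and the members of $\Sigma$ are $G$-conjugate. If $\sigma,\sigma^g\in\Sigma$, then $Q$ and
$Q^{g^{-1}}$ are vertices of $\varphi_\sigma$, so $g\in G_\sigma H$. Thus $H$ acts transitively on $\Sigma$.
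Let $R$ be a set of representatives for the $D$-orbits on $\Sigma$.

Take $\chi\in\mathcal L$, with its triple $(U,\alpha,\beta)$. Since $p\nmid\alpha(1)$, some irreducible
constituent $\sigma$ of $\alpha_M$ is fixed by $Q$. By Lemma \ref{down}, $\chi_{\sigma\lambda}$ has twisted vertex
$(Q,\delta)$, so $\eta=(\chi_{\sigma\lambda})^0$ has vertex $Q$. As $\eta$ lies over $\sigma^0$ and induces
$\varphi$, we have $\eta^{G_\sigma}=\varphi_\sigma$, and so $\sigma\in\Sigma$ by Lemma \ref{green}.
Conjugating by an element of $D$, we may take $\sigma\in R$. We have shown that each $\chi\in\mathcal L$ lies over
$\sigma\lambda$ for some $\sigma\in R$, and is induced from a member of $L_\eta(Q,\delta)$, where
$\eta\in\IBr_p(G_{\sigma\lambda})$ has vertex $Q$ and induces $\varphi_\sigma$.

If $\sigma\lambda$ were $G$-invariant for some $\sigma\in R$, then $\Sigma=\{\sigma\}$ and every $\chi\in\mathcal L$
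would be homogeneous on $M$, contrary to the choice of $N$. So induction applies in each $G_{\sigma\lambda}$.
Since $D$ fixes $\lambda$, it gives $|L_\eta(Q,\delta)|\le|H_{\sigma\lambda}:D_\sigma|$.
By Lemma \ref{green}, there are at most $|H_\sigma:H_{\sigma\lambda}|$ choices for $\eta$. Finally
$|H_\sigma|=|H|/|\Sigma|$, and hence
\[
|\mathcal L|\le\sum_{\sigma\in R}|H_\sigma:D_\sigma|
=\frac{|H:D|}{|\Sigma|}\sum_{\sigma\in R}|D:D_\sigma|=|H:D|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $p$ be odd and $\pi=p'$. Define $\eps_U=1_U$ for every subgroup $U$, so that $\Sp(U)=\X(U)$ and twisted
vertices are just vertex pairs. By Lemma \ref{odd} every lift has a linear vertex pair, so it is enough to check
that the proof of Theorem B still applies.

That proof uses Lemma \ref{down} only for linear $\beta$, when $W=U$ and Lemma \ref{isaacs}(a) for $\pi'$ is not
needed. Otherwise, it and Lemmas \ref{up} and \ref{down} depend on the prime only through Lemma \ref{S}.
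Parts (a)--(c) of that lemma now hold by Section 2.2, and the ``only if'' half of (d) is Lemma \ref{isaacs}(a).
The ``if'' half is used just once, in Lemma \ref{up}, for the character $\alpha^{MU}$.
This character has $p'$-degree, and it is a lift because it is a factor of the lift $(\alpha\beta)^{MU}$.
By Lemma \ref{special}(c),(d), it is $p$-rational, and $(\alpha^{MU})^0$ has a $\pi$-special lift, which is also
$p$-rational. For odd $p$, an irreducible Brauer character of a $p$-solvable group has exactly one $p$-rational
lift \cite{I1974}. Hence $\alpha^{MU}$ is $\pi$-special, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1986} J.L. Alperin, Local Representation Theory, Cambridge University Press, Cambridge, 1986.

\bibitem{C2007} J.P. Cossey, Bounds on the number of lifts of a Brauer character in a $p$-solvable group,
J. Algebra \textbf{312} (2007) 699--708.

\bibitem{C2008} J.P. Cossey, Vertices of $\pi$-irreducible characters of groups of odd order,
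Comm. Algebra \textbf{36} (2008) 3972--3979.

\bibitem{CL2010} J.P. Cossey, M.L. Lewis, Counting lifts of Brauer characters, arXiv:1007.3011.

\bibitem{CL2012} J.P. Cossey, M.L. Lewis, Lifts and vertex pairs in solvable groups,
Proc. Edinburgh Math. Soc. \textbf{55} (2012) 143--153.

\bibitem{I1974} I.M. Isaacs, Lifting Brauer characters of $p$-solvable groups,
Pacific J. Math. \textbf{53} (1974) 171--188.

\bibitem{I1986} I.M. Isaacs, Induction and restriction of $\pi$-special characters,
Canad. J. Math. \textbf{38} (1986) 576--604.

\bibitem{I2018} I.M. Isaacs, Characters of Solvable Groups, Amer. Math. Soc., Providence, RI, 2018.

\bibitem{JW} P. Jin, L. Wang, Lifts of Brauer characters in characteristic two, arXiv:2301.12408.

\bibitem{L2010} M.L. Lewis, Inducing $\pi$-partial characters with a given vertex,
in \emph{Ischia Group Theory 2010}, World Scientific, 2012, 215--222; arXiv:1008.1633.

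\bibitem{N2002} G. Navarro, Vertices for characters of $p$-solvable groups,
Trans. Amer. Math. Soc. \textbf{354} (2002) 2759--2773.

\bibitem{WJ} L. Wang, P. Jin, The uniqueness of vertex pairs in $\pi$-separable groups, arXiv:2212.04846.

\bibitem{ZCJW} J. Zhang, X. Chang, P. Jin, L. Wang, Lifts of Brauer characters in characteristic two, II,
arXiv:2503.06429.

\end{thebibliography}
\end{document}
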